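# Every 5-colorable toroidal graph is 5-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Dvořák and Moreno Peñarrubia that a toroidal graph is 5-choosable if and only if it is 5-colorable. Thus there are exactly four minimal non-5-choosable toroidal graphs, and every graph drawn on the torus with edge-width at least four is 5-choosable. The proof uses no computation.

## 1. Introduction

Planar graphs are 5-choosable (Thomassen [12]), and a projective-planar graph is 5-choosable unless it contains K₆ (Böhme, Mohar and Stiebitz [2]). No explicit characterization was known for any other surface.

On a fixed surface, graphs of sufficiently large edge-width are 5-choosable (DeVos, Kawarabayashi and Mohar [4]), and there are finitely many minimal obstructions (Postle [9]; Postle and Thomas [11]). Balachandran and Sankarnarayanan [1] proved 5-choosability for a large class of 6-regular toroidal triangulations.

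Dvořák and Moreno Peñarrubia [5] conjectured that 5-choosability and 5-colorability coincide on the torus. By computer enumeration, they verified this for obstructions having a cyclic system of non-contractible triangles of spacing at most four. As an intermediate step, they conjectured that edge-width at least four implies 5-choosability. We prove both conjectures.

**Theorem 1.** Let G be a toroidal graph with a list of five colors at each vertex. If G cannot be colored from these lists, then G contains K₆, or a non-5-colorable subgraph whose vertices all have the same list. In particular, a toroidal graph is 5-choosable if and only if it is 5-colorable.

Besides Hall's theorem, we use three results.

* **(T1)** [12] A plane graph is colorable from lists of size at least three on the outer face and at least five elsewhere.
* **(T2)** [13] A non-5-colorable toroidal graph contains one of the 6-critical graphs K₆, C₃+C₅, K₂+H₇ and T₁₁. Here + denotes the join, H₇ is the Hajós sum of two copies of K₄, and T₁₁ is the cube of the 11-cycle. Each of the last three has n ≤ 11 vertices and at least 3n−1 edges.
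* **(T3)** [6] A connected graph in which each list has size at least the degree is colorable, unless all sizes equal the degrees and every block is a clique or an odd cycle.

**Corollary 2.** A toroidal graph is 5-choosable if and only if it contains none of K₆, C₃+C₅, K₂+H₇ and T₁₁. Every graph drawn on the torus with edge-width at least four is 5-choosable.

For the second sentence, note that each of the four graphs contains K₄ and has no separating triangle. Every drawing of it on the torus therefore has a non-contractible triangle. The further conjecture of [5] on prism-canvases is neither used nor proved here.

Our proof allows lists to shrink, provided that each missing color is paid for by an incident long face. It draws on the potential method of Kostochka and Yancey [8], its version with varying list sizes [3], and the deficiency of Postle and Thomas [10]. Identifying two neighbors of a vertex of degree five is classical [7, 13].

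## 2. A stronger statement

Graphs are simple. An *instance* is a connected graph drawn on the torus, with lists L(v) of size f(v) ≤ 5 and with *tokens*. Each vertex v owns at least 5−f(v) tokens, each placed near v in an incident face. We write t(·) for the number of tokens owned by a vertex or vertex set, or lying in a face. Subgraphs inherit the tokens of their vertices.

A vertex is *full* if f(v)=5, and *deficient* otherwise. An instance is *critical* if it is not colorable but all its proper induced subgraphs are. Its degrees then satisfy d(v) ≥ f(v). Call v *low*, *medium* or *high* according as d(v)−f(v) is 0, 1 or at least 2.

By (T3), the blocks of the subgraph induced by the low vertices of a critical instance are cliques and odd cycles. If Z is a connected set of low vertices, then every coloring of the other vertices gives the outside neighbors of each z∈Z distinct colors from L(z). If Z is a clique, the remaining lists on Z are all equal, by Hall's theorem.

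A connected graph on the torus has at most one face that is not a disk, its *outer face*. Its *type* is *cellular* if there is no outer face, *annular* if the outer face is an annulus, and *contractible* if it is a punctured torus. For a face F with total boundary length |F| and Euler characteristic χ(F), put

s(F) = |F| − 3χ(F) − t(F).

For an instance X with outer face F, put δ(X) = −s(F).

If Φ is a face of a subgraph of X, then Euler's formula gives

s(Φ) = Σ_{F⊆Φ} s(F) + (number of edges of X inside Φ) − Σ_{x inside Φ} (3−t(x)).  (1)

If X has n vertices and e edges, it also gives

−Σ_F s(F) ≥ 2n − e + Σ_v (d(v)−f(v)).  (2)

An instance is *balanced* if every disk face has s ≥ 0 and every disk face of length four or five has s ≥ 1. A disk face with s=0 is then a triangle or contains at least three tokens.

A critical instance is *exceptional* if it is a complete graph on at most five vertices, or contains K₆, or is non-5-colorable with all lists contained in one set of five colors.

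**Theorem 3.** Let X be a balanced critical instance. If X is cellular, or annular with δ(X) ≤ 2, or contractible with δ(X) ≤ 3, then X is exceptional.

Theorem 1 follows by applying Theorem 3 to a critical subgraph, with no tokens.

For the rest of the paper, **G is a counterexample to Theorem 3 with the fewest vertices**. Removing spare tokens, we assume t(v)=5−f(v). Note that G has no K₆, and that for every set P of five colors, the vertices with lists contained in P induce a 5-colorable graph.

It is convenient to absorb the thresholds into s. Put a(X)=0 for cellular X and a(X)=3 for contractible X. For annular X, put a(X)=2 if G is annular, and a(X)=1 otherwise. Define σ=s on disk faces and σ=s+a(X) on the outer face. Call X *sound* if it is balanced and σ ≥ 0 on all faces. Then G is sound, and **every smaller sound critical instance is exceptional**.

By (2), a balanced non-cellular critical K₁, K₂, K₃ or K₄ has δ at least 2, 3, 3 or 2, respectively. The sound critical complete graphs on at most five vertices are therefore:

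* a contractible K₁, with σ ≤ 1;
* a contractible K₂ or K₃, with σ=0 on every face;
* an annular K₄ with equal 3-lists and σ=0 on every face, possible only when G is annular;
* a cellular K₅ with equal 4-lists and σ=0 on every face.

By (1), deleting a non-bridge edge merges its incident faces and raises their total σ by at least one.

We also often color a vertex u with a color c, remove c from the lists of its neighbors, and take a critical subgraph H of the remainder. Some vertex of H has lost c, so the induced subgraph W=H+u is connected. Each vertex that lost c receives a token in the face Ψ of H containing u. Then

σ(Ψ) ≥ Σ σ(Φ) + (number of neighbors of u in H that did not have c) − (f(u)−2),  (3)

where the sum is over the faces Φ of W at u. The inequality is strict if H and W have different types.

## 3. Faces of subgraphs

**Lemma 4.** Let W be a connected induced subgraph of G, and let Φ be a face of W whose set Z of interior vertices is nonempty. Then σ(Φ) ≥ 2. If σ(Φ) ≤ 3, one of the following holds.

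* (a) Z is a single low vertex.
* (b) Z is a single vertex or a clique of two or three low vertices. If Φ is outer, then W and G have the same type.
* (c) Φ is outer, Z is a K₄ of low vertices, and W or G is annular.
* (d) W and G are annular, and Z is connected and non-contractible.
* (e) W is contractible, Φ is outer, and Z is a K₅ of low vertices. For each z∈Z, t(z) plus the number of its neighbors in W equals one.
* (f) W is a single low vertex with f=2. It lies on a triangular face of G and not on an outer face of G.

Moreover, σ(Φ)=2 is possible only in (a), or in (c) with both W and G annular.

*Proof.* Color G−Z. With the remaining lists, Z contains a critical subgraph Q₁. If Q₁≠Z, color G−(Z∖Q₁) afresh and find a critical subgraph Q₂ of Z∖Q₁. Continuing, we partition Z into *pieces*. For each edge from Q_i to W or to an earlier piece, give its end in Q_i a new token, in the face of Q_i containing that edge. Each piece is now a critical instance smaller than G.

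Call W and the pieces *parts*. A part *surrounds* whatever lies in its disk faces. Let Ψ be Φ or a face of a piece, and suppose that no part inside Ψ surrounds the part to which Ψ belongs. Each edge between parts is matched by one new token, so (1) gives

s(Ψ) = Σ δ(Q) + Σ s(F).  (4)

Here Q runs over the outermost parts inside Ψ, and F over the faces of G in Ψ that these parts do not surround.

Working outward, we see that every piece not surrounding W is balanced, since each of its disk faces is a face of G or has s ≥ 2. By minimality, such a piece has δ ≥ 4 if it is contractible, unless it is K₁, K₂ or K₃. It has δ ≥ 3 if it is annular, unless it is K₄. These complete pieces surround no vertex. If one of them is the only piece and attains its lower bound 2, 3, 3 or 2, then its vertices are low in G.

If no piece surrounds W, then (4) gives

σ(Φ) ≥ Σ δ(Q) + Σ σ(F),  (5)

with the additional term a(W)−a(G) on the right when Φ is outer. This yields (a)–(d).

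In particular the lemma is proved for disk faces, and that proof applies to every balanced critical instance no larger than G. We record two consequences.

* **(L)** A disk face of a connected induced subgraph has length at least five if it contains a vertex. It has length at least six if it contains two vertices or a non-low vertex.
* **(E)** A balanced exceptional instance that is not complete and has no K₆ has at least 3n−1 edges and no tokens. Indeed, the subgraph given by (T2) has faces of length at most four, so it is spanning by (L).

Now suppose that some piece surrounds W. Then W is contractible and σ(Φ)=3−δ(W), so we may assume δ(W) ≥ 0. Let Q be the innermost such piece, and Ψ its face containing W. By (4), s(Ψ) ≥ δ(W).

If Q is not balanced, then s(Ψ)=δ(W)=0 and |Ψ| ≤ 5. By (L), W is a low vertex and is alone in Ψ, and δ(W)=0 gives f=2. Its two faces have s=0, have total length at most nine, and contain three tokens. One is therefore a triangle, giving (f).

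Otherwise all pieces are balanced. The outermost piece surrounding W is sound by (4), hence exceptional. It has a disk face of length at least five, so by (E) it is K₅. All its faces have s=0. Thus it is the only piece and δ(W)=0, giving (e). ∎

Every face of a connected induced subgraph of G is thus a face of G or has σ ≥ 2. When checking soundness after a reduction, we need only examine the faces that the reduction changes.

## 4. Small lists and coloring one vertex

We need a recoloring observation.

**(R)** Suppose V(G) is partitioned into cliques W and Z, the vertices of Z are low, and f(x) ≥ |W| for all x∈W. If x∈W is adjacent to z∈Z, and z has fewer than f(x) neighbors in W, then x is adjacent to all of Z.

Indeed, every color of x occurs in some coloring of W, so L(x)⊆L(z). Fix a coloring of W, and let A be the common remaining list on Z. Each vertex of W has a neighbor in Z, so no color of A is used. Also L(x) meets A. Recoloring x from A changes the remaining list of z, and hence that of every vertex of Z.

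**Lemma 5.**

1. G has at least five vertices and no contractible K₄.
2. If G is annular, it has no K₄ of low vertices whose deletion leaves a connected graph.
3. Every vertex has f ≥ 2. Vertices with f=2 are pairwise non-adjacent and are as in Lemma 4(f). No triangle has f ≤ 3 at all its vertices.

*Proof.* By (2), a counterexample on at most four vertices would be K₄ minus an edge with all vertices low, contrary to (T3). A contractible K₄ contradicts (L). This proves part 1.

A vertex with f ≤ 1, or an edge with f ≤ 2 at both ends, has an outer face with σ ≤ 2. Lemma 4 would then give |V(G)| ≤ 3, so neither exists.

Suppose Z is a K₄ as in part 2. Since G is planar, some x∈Z has degree three. Some z∈Z has a color b∉L(x), as Z is colorable. In every coloring of G−Z, the at most two outside neighbors of z receive exactly the colors L(z)∖L(x). Remove b from their lists, take a critical subgraph H of G−Z, and put the new tokens in the face containing Z. By Lemma 4, H is sound, hence complete.

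If H is contractible, its outer face still has σ ≥ 1. Then H=K₁, and its vertex had f=1, which is impossible. So H=K₄ with a common 3-list A, the graph G consists of H and Z, and two neighbors of z had the list A∪{b}. Color one of them b. The other can then receive any color of A, a contradiction.

Finally, let W be a vertex with f=2 not as in Lemma 4(f), or a triangle with f ≤ 3. Its outer face has σ ≤ 3, and σ ≤ 2 if W is annular. Given parts 1 and 2, Lemma 4 leaves two cases. In case (e), (R) produces K₆. In case (b), W is a triangle, G is contractible, and (R) produces K₄. Both are impossible. ∎

From now on, **σ(Φ) ≥ 3 in Lemma 4 unless Z is a single low vertex**. Also, removing one color from any set of lists cannot create a critical K₁, K₂ or K₃.

**Lemma 6.** G has no K₄ of deficient vertices. Further, let c∈L(u), and let N be the set of neighbors of u whose lists lack c.

1. If N contains a low vertex v, then u is full, N={v}, and v has no low neighbor other than possibly u.
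2. We have |N| ≤ f(u)−2. If u is not low, or is full and lies on a face other than a triangular disk, then |N| ≤ f(u)−3.

*Proof.* Suppose part 1 or 2 fails. Color u with c, and take H, W and Ψ as in (3). A low vertex of N is not in H, and neither are its low neighbors, because their degrees would be too small. A face of W containing k ≥ 1 vertices has σ ≥ min(k+1,3). In each case, therefore,

g := |N∩V(H)| + Σ σ(Φ) ≥ f(u)−2.

So σ(Ψ) ≥ 0. If Ψ is a disk and equality holds, then |Ψ| ≥ 6. This follows from (L), except when u is a full low vertex alone in Ψ, in which case it follows from the long face at u. Hence H is sound. It has a token, so it is K₄ or K₅, with a common list A not containing c.

Suppose first that H=K₅ or f(u) ≤ 4. All faces of H have σ=0, so g=f(u)−2. By Lemma 4, the set R=V(G)∖V(W) is empty, or is a clique of low vertices containing some v∈N. In either case |R|+|N∩V(H)| ≤ f(u)−2.

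Call a vertex of H a *holder* if its original list is A∪{c}. There is a holder. There is also a non-neighbor of u in H, since G has no K₆, and is planar if H=K₄. Choose any b∈L(u)∖{c}, any holder h and any non-neighbor x. Then W has a coloring with u colored b and h colored c. In it, x receives b if b∈A, and otherwise x can receive any color of A.

Thus R≠∅. In all these colorings, the neighbors of v must receive distinct colors from L(v). So L(u)∖{c}⊆L(v), and v is adjacent to no holder. If v were adjacent to a non-neighbor x of u in H, then L(v) would contain the disjoint sets A and L(u)∖{c}. This is impossible, as both have at least three elements. Hence

f(u)−1 ≤ f(v) = d(v) ≤ |R| + |N∩V(H)| ≤ f(u)−2,

a contradiction. Parts 1 and 2 therefore hold for deficient u.

Now let W be a K₄ of deficient vertices. Suppose G is cellular. By (5), G−W is a low vertex or a K₄ of low vertices, and W has 4-lists. In the first case G=K₅. In the second, (R) joins W completely to G−W. Both are impossible.

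So G is annular, and the outer face of W has σ ≤ 4. If a vertex of W has degree three, then it is low and another vertex of W has a color that it lacks. This contradicts part 1 for deficient u. Otherwise G has vertices on both sides of W. By (5) and Lemma 5(2), each side holds a single low vertex, and W has 4-lists. These low vertices have degree at most three, so part 1 is again contradicted.

Thus there is no deficient K₄. This also excludes the remaining case, H=K₄ with f(u)=5. ∎

Call an angle *triangular* if it lies in a disk face of length three, and *wide* otherwise. Call a low vertex *solitary* if it has no low neighbor.

By Lemma 6(1), a color missing at a low vertex v and present at a neighbor u is present at all other neighbors of u. If uv lies in a triangle, then two neighbors of v have that color, so v is solitary. We obtain:

**(N)** If a low vertex v is not solitary, then every vertex in a triangle with v has its list contained in L(v).

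In particular, by Lemma 5(3), vertices with f=2 are solitary, as are low vertices with f=3 that lie in a triangle.

Let v be low with at most one wide angle. Either all neighboring lists are contained in L(v), or some color c∉L(v) occurs at every neighbor. In the latter case we call v *marked by c*. Then v is solitary, its neighbors are full, and all their neighbors other than v have c.

## 5. Marked vertices

**Lemma 7.** Let v be marked. Let u₁,u₂,… denote consecutive neighbors of v with triangular angles between them.

1. If u₁,…,u₄ exist and u₃,u₄ are medium, then L(u₂)=L(u₃).
2. If u₂,u₃,u₄ exist, u₃,u₄ are medium, and the edge u₃u₄ lies in two triangular faces, then L(u₃)=L(u₄).
3. There is no other marked vertex v′ with two neighbors x,y∈N(v) such that y is medium and x has a neighbor in N(v)∖{y}.

*Proof.* **The first move.** Let v be marked by c. Color a neighbor u of v with c, and let J be a critical subgraph of the remainder. The proof of Lemma 6 shows that J is not sound. By (3), the face F₁ of J containing u therefore contains only u and v, and σ(F₁)=−1. Every other face of J is a face of G or has σ ≥ 2. The other neighbors of v belong to J, and the medium ones are low in J.

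The proof of Lemma 4 applies in J whenever F₁⊆Φ and F₁ is incident with W, with σ(Φ)+1 in place of σ(Φ). Outcome (f) does not arise, because a disk face containing u and v has length at least six. In outcomes (a), (b), (c) and (e), Φ contains no vertices of G besides u, v and Z, as these would contribute at least 2 more.

Outcome (c) is impossible in J when G is annular. Indeed, all of G−Z would lie on one side of Z, so some vertex of Z would have degree three in G. By Lemma 6(1), its three neighbors are full and not low in G. As they are low in J, all three are adjacent to v. Of the three triangles they form with v, two bound disks and are empty by (L). So one of the three has degree four, a contradiction.

**The second move.** Suppose one of the three statements fails. We choose u, a vertex x∈N(u)∩N(v), and a pair K of adjacent low vertices of J. Note that x has a 4-list in J.

1. Take u=u₁, x=u₂ and K={u₃,u₄}. Color x with a color outside L(u₃).
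2. Take u=u₂, x=u₃ and K={u₃,u₄}. Let b∈L(u₃)∖L(u₄). In J, the neighbors of x are u₄, a common neighbor q of u₃ and u₄, and two others. Remove b from the lists of these two. A coloring of J−K would now extend: either q has color b, or x can take it.
3. Take u∈N(v)∖{y} adjacent to x, and K={v′,y}. Color x with the color marking v′, which differs from c.

In each case we obtain a critical instance H disjoint from K. In case 2, put the new tokens in the face containing K. If H is not incident with F₁ in that case, then it is unaffected by the first move. Lemma 4 in G then shows that H is sound with a face of positive σ, which is impossible. So we may assume that H is incident with F₁.

Let W=H in case 2, and W=H+x otherwise. The face Φ of W containing K contains F₁, and σ(Φ)+1 ≥ 3. The second move costs at most 2. Using (L) for the length condition, we see that H is sound. It has a token, so it is complete. We exclude the possibilities in turn.

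*H=K₁.* Its vertex x′ has f=2 in G and is adjacent to u. Apply Lemma 4 in J with W={x′}, for which σ(Φ)+1 ≤ 3. Outcomes (a) and (b) give |V(G)| ≤ 6, although d(u) ≥ 6. Outcome (e) fails because the other neighbor of x′ is adjacent to u, and so already has a token.

*H=K₄.* Then G is annular, and equality in the estimates shows that G−H is connected. Some vertex of H thus has degree three in G. Its three neighbors are full by Lemma 6(1), so each has lost two colors. This is impossible in case 2. In cases 1 and 3 they form K₅ with u and x, contradicting planarity.

*H=K₅.* By equality, G−H has at most six vertices. So u has a neighbor in H, and c is not in the common 4-list. Some neighbor of x in H lost a color in the second move. It originally had c too, and hence six colors, a contradiction.

*H=K₂ or K₃.* By equality, W is contractible and outcome (b) or (e) holds.

Suppose (e) holds. Case 2 is impossible, because x has both a token and a neighbor in W. In cases 1 and 3, u has a neighbor in Z, since G−Z has at most six vertices. After W is colored, c is unavailable at this neighbor. It is still available at the neighbor of x in K. This contradicts the equality of the remaining lists on Z.

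Suppose (b) holds. Then G is contractible with n ≤ 9. Lists on its outer face have size at least three, so that face has length ℓ ≥ δ(G)+3. By (T1), some disk face F contains a token, and thus |F|−3+s(F) ≥ 3. Euler's formula and (2) give

δ(G) ≥ ℓ + 6 − n + Σ(d−f).

Hence n ≥ 9+Σ(d−f) > 9, a contradiction. ∎

## 6. Identifying two neighbors

For S⊆V(G), put ε(S)=3|S|−e(G[S]). A *core* is a connected set S with |S| ≥ 3, ε(S) ≤ 5 and t(S) ≤ 4, whose lists lie in one set of five colors, its *palette*. A core is non-planar, hence cellular, and its faces have total σ equal to ε(S)−t(S). Every K₅ whose lists lie in a set of five colors is a core, since five tokens would force G=K₅ by Lemma 4.

**The construction.** Let v be low with f(v) ≥ 4. Let u,y,w be consecutive neighbors of v such that u and w are non-adjacent and L(u),L(w)⊆L(v). Delete v, and identify u and w to a vertex z with list L(u)∩L(w). This list is nonempty, since f(u),f(w) ≥ 3. The result is not colorable. Let H be a critical subgraph of it. Then z∈H, and by Lemmas 5(3) and 6, H is not a complete graph on at most five vertices.

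Each of u and w has a neighbor in H that is not adjacent to the other. Otherwise H is a subgraph of G with at most two colors removed from one list. The face containing v and the unused vertex has σ ≥ 3. So H is sound, has a token and has no K₆, contrary to (E).

Let W be induced by V(H−z)∪{u,v,w}. Delete from W all edges at v except uv and vw. If y∈W and both angles at the edge vy are triangular, also delete yw. Call the resulting faces along the path uvw the *y-side* and the *other side*; they may coincide.

We obtain H by contracting this path and deleting parallel edges, with z keeping the tokens of u and w. Contraction lowers σ by 2 on each side, or by 4 if the sides coincide. Deleting a parallel edge raises σ. If the sides coincide in a disk face of H with σ=0, then z occurs twice on its boundary, so its length is at least six.

Call u,w *blocked* if the identified graph contains one of the graphs B of (T2), with z∈B, such that either

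* B=K₆ and V(B−z) is a core, or
* V(B−z)∪{u,w} is a core with ε ≤ 4.

**Lemma 8.** In the construction, let v be full. Assume that:

* both angles at vy are triangular, or y∉H;
* y is full if it is low;
* N(v)∖{u,w} is not a triangle of low vertices.

Then u,w are blocked.

*Proof.* We first show that H is sound. The y-side receives at least 2, either from the deleted edges vy and yw or from Lemma 4. The other side has two neighbors of v. Each contributes a deleted edge or lies inside a face of W, so that side also receives at least 2.

If the sides coincide, they receive at least 4, unless all three neighbors lie in one face of W with σ=3. By the third assumption, this is outcome (d) of Lemma 4.

In that case H is balanced and annular, with δ(H) ≤ 3. Since G is planar, uv and vw are bridges of W. So H is the union of a contractible H₁ and an annular H₂ that meet only in z, each with at least two vertices. Let L₂ be the set of colors of z that do not extend to H₂, and L₁=L(z)∖L₂. With the list L_i at z, each H_i is critical. Starting from exactly 5−f(z) tokens at z, the two copies need five more in total, which we put in the outer faces. Then δ(H₁)+δ(H₂) ≤ δ(H)+2 ≤ 5. But δ(H₁) ≥ 4 by minimality and Lemma 5(3), and δ(H₂) ≥ 2. This is a contradiction.

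So σ ≥ 0 on all faces of H. If the sides are distinct and one has σ=0, it is formed from faces of G with σ=0 by removing only full vertices, namely v and possibly a low y. It therefore has no token or at least three. Thus H is sound, and hence exceptional.

If H has no K₆, then (E) shows that u,w are blocked in the second way. Otherwise H contains a copy B of K₆, necessarily through z. It suffices to find five vertices of B whose lists lie in a 5-set P. Indeed, if the sixth vertex is not z, its list also lies in P by Lemma 6(2).

Suppose there are no such five vertices. By Hall's theorem, Z=V(H)∖V(B) is nonempty. By Lemma 4 in H, one of two cases holds: Z is a low vertex and t(B) ≤ 1; or t(B)=0 and Z is a medium vertex or a clique of two or three low vertices. By Hall's theorem, any color of any one vertex of B extends to a coloring of B. Hence each low x∈Z has L(x)⊇L(q) for all its neighbors q∈B.

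If Z={x} is low, then x has a full neighbor. So it has five neighbors with lists in L(x), contrary to our supposition.

If Z={x} is medium, then x has a non-neighbor in B, because G has no K₆. Coloring x with b can fail only if the lists of B have exactly six colors in total and b is the one missing at this non-neighbor. Since f(x) ≥ 2, H is colorable, a contradiction.

Finally let |Z| ≥ 2. The common remaining list on Z varies with the coloring of B. So each x∈Z has neighbors in B, is full, and has the same list as these 6−|Z| neighbors. If two vertices of Z have different lists, their neighborhoods partition B. Recoloring one vertex of B with a color of the remaining list then changes only one of their remaining lists, which is impossible. So all lists on Z are equal, and hence so are the neighborhoods in B. Then Z and this neighborhood form a K₆ with equal lists, contradicting the criticality of H. ∎

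**Lemma 9.** A low vertex v with f(v)=4 and two consecutive triangular angles is solitary.

*Proof.* Suppose not. Let the two angles be uvy and yvw, and let p be the fourth neighbor of v. By (N), the lists of u, y and w lie in L(v). By Lemma 6, u and w are non-adjacent.

We claim that *if y is low, then v and y each have two wide angles*. If y is low, then L(y)=L(v) by (N). Let q be the fourth neighbor of y. By Lemma 6(1), L(p),L(q)⊆L(v). If p=q, a third triangular angle at v or y would give a deficient K₄, so the claim holds.

If p≠q, color q with some color b and remove b from L(p). Any coloring of the other vertices extends to v and y: either b occurs at u or w, or v can take it. So there is a critical subgraph avoiding v and y. The face containing them has σ ≥ 3 before this move, and the move costs at most 3, so the subgraph is sound. It can only be K₅, and equality forces it to contain p. But p has at most three colors left. This proves the claim.

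If v has just one wide angle, the claim shows that a neighbor bounding that angle is low, and we choose the labels so that it is p. Thus p is low, or both angles at vp are wide.

Apply the construction. The token of v disappears from the other side. Since L(u) and L(w) lie in a 4-set, we may also discard one token of z. The y-side receives at least 2. The other side receives at least 1 from p and 1 from the token of v. If the sides coincide, the total is at least 4. So σ ≥ 0 on all faces of H.

Suppose the sides are distinct and one is a disk with σ=0. It is formed from faces of G with σ=0. It can have lost a token only if it is the other side and p∈H, or it is the y-side and y is low. In either case it contains two wide angles separated by a single edge. These belong to distinct faces of G, since the side is a disk. So it has at least 3+3−1 tokens. Thus H is sound.

As z has a token, H contains a copy B of K₆. The sides are distinct, since B−z is cellular. By (4), t(B) plus the total σ of H is at most 3, and is at most 1 if H≠B. The remaining token of z and the discarded token contribute 2, so H=B.

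The vertex p contributes at least 1 more. If it is in H, it is not low in G, and is deficient by Lemma 6(1). Otherwise its side has positive σ. The vertex y contributes at least 1 more in the same way, unless it is low and its side has at least five tokens. The total exceeds 3, a contradiction. ∎

**Lemma 10.** Suppose G has no core. Let v be a full low vertex whose neighbors' lists all lie in L(v). Then v has a wide angle. If it has only one, neither neighbor bounding that angle is low.

*Proof.* The vertex v lies in no K₅. So N(v) contains at most one triangle of low vertices, by (T3).

If v has no wide angle, at least two of the five pairs at distance two around v are non-adjacent. Lemma 8 applies to one of them and gives a core.

Otherwise let u₁,…,u₅ be the neighbors in order, with the only wide angle between u₅ and u₁, and suppose u₅ is low. The pairs u₁u₃, u₂u₄, u₃u₅ and u₁u₄ satisfy the first two assumptions of Lemma 8; for the last pair, y=u₅ is not in H. At least one pair is non-adjacent, since v lies in no K₅. If two are, one of them satisfies the third assumption. If exactly one is, and the other three neighbors form a triangle, then one of {u₁,u₂,u₃,u₄}, {u₂,u₃,u₄,u₅} and {u₁,u₃,u₄,u₅} is a clique, which is impossible. So Lemma 8 again gives a core. ∎

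## 7. Discharging

Let X be a connected induced subgraph of G, with at least two vertices, whose disk faces are faces of G. For each edge leaving X, give its end in X a token in the outer face. The words low, medium and high still refer to G. Consider the following conditions, with angles taken in X.

* **(D1)** Every low vertex with no wide angle is marked.
* **(D2)** If a low vertex has exactly one wide angle, the neighbors bounding it are not low.

Give each vertex of X the charge d(v)−f(v)−1, computed in G, and each face of X the charge |F|−3χ(F)+s(F). By Euler's formula the total is zero. Call a low vertex with no wide angle in X a *recipient*. Move charge as follows.

1. Consider each side of an edge that lies on a face other than a triangular disk. The face gives 1/2 to each low end having exactly one wide angle, and 1/4 to each other low end. If neither end is low, and across the edge lies a triangular face whose third vertex is a recipient, the face gives 1/2 to that recipient.
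2. A high vertex x gives 1/2 to an adjacent recipient v if both triangular faces at xv have a medium third vertex. It gives 1/3 to every other adjacent recipient.

**Lemma 11.** Under (D1) and (D2), all vertices and disk faces end with nonnegative charge, and recipients end with positive charge. If X has an outer face of length ℓ, then δ(X) ≥ ℓ/2 when X is annular, and δ(X) ≥ 3+ℓ/2 when X is contractible.

*Proof.* By (D2), a face F gives at most |F|/2. A non-triangular disk face starts with |F|−3+s(F) ≥ |F|/2. Equality holds only for a quadrilateral, or a hexagon with s=0. A low vertex with a wide angle receives at least 1.

Let v be a recipient, with neighbors u₁,…,u₅. Suppose u₃ and u₄ are medium and u₃u₄ lies in two triangular faces. Lemma 7 then gives L(u₂)=L(u₃)=L(u₄)=L(u₅). Some color of v is missing from these four lists, contrary to Lemma 6(2). So each pair of consecutive medium neighbors brings v a charge of 1/2.

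If there are at least three such pairs, v receives at least 3/2. If there are two, v also has a high neighbor. If there is one, v has at least two high neighbors. If there is none, v has at least four high neighbors, or three of which one gives 1/2. In every case v receives more than 1.

Let x be a high vertex that gives charge. It is full, of degree d ≥ 7. Assign to each adjacent recipient v the two angles of x at the edge xv. If v receives 1/2, also assign to it half of the next angle on each side. Recipients are non-adjacent, and by Lemma 7(3) these next angles do not belong to other recipients. So x gives at most d/6, which is at most d−6 for d ≥ 8. For d=7, giving more than 1 would require three recipients, one of them receiving 1/2. That needs eight angles.

The outer face must therefore end with nonpositive charge, which gives the bounds on δ(X). ∎

## 8. There is no core

We use the following observation. If all lists of G lie in a 5-set P and t(G) ≤ 4, then G is colorable. Indeed, take a 5-coloring with colors P and permute the colors uniformly at random. Each missing color is used at its vertex with probability 1/5.

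**Lemma 12.** G has no core.

*Proof.* **Case 1: some core S has ε(S)−t(S) ≤ 3.** Let P be its palette and Z=V(G)∖S. By the observation and Lemma 4, Z is a single vertex or a clique of two or three low vertices.

If Z={x}, then L(x)⊆P by criticality. If x is medium, then t(S) ≤ 2 and f(x) ≥ 3, so the observation applies. If x is low, then t(S) ≤ 3, and the observation applies if x is full. Otherwise a randomly permuted 5-coloring of S puts exactly the colors L(x) on N(x) with probability at most 1/5. So G is again colorable.

If |Z| ≥ 2, then t(S) ≤ 2, so some x∈Z has L(x)≠P. Also f(x) ≥ 3. By Lemma 6(1), the neighbors of x in S have lists in L(x)∩P, so they are deficient. If |Z|=2, they own at least three tokens, which is too many. If |Z|=3, the lists on Z are equal and have size at least four. Each vertex of Z then has a 4-list and is adjacent to the same two deficient vertices. This gives a deficient K₄.

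**Case 2: every core has ε−t ≥ 4.** Let S be a largest core, with palette P. Then t(S) ≤ 1. By maximality, no vertex outside S with list contained in P has three neighbors in S. Let Z be a component of G−S; it lies in a disk face of G[S].

*Claim A. A low vertex x∈Z with a low neighbor in Z has at least three neighbors in Z.*

Otherwise x has at least f(x)−2 neighbors in S, all with lists in L(x). If f(x) is 3 or 4, they own at least two tokens. If f(x)=5, one of them is full, so L(x)=P, contrary to maximality.

*Claim B. If u,v,w∈Z in the construction of Section 6, then u,w are not blocked.*

Suppose they are, with graph B and core S′. The graph B−S is planar, since the identification takes place inside a disk face of G[S]. Planar graphs on at most eleven vertices are 4-colorable by Kempe's argument, so |S∩S′| ≥ 2. As t(S) ≤ 1, the palette of S′ is P.

If S′ is a K₅, then ε(S∩S′) ≥ 5. In any case ε(S∩S′) ≥ 4, since otherwise a component of S∩S′ would be a core as in Case 1. Hence ε(S∪S′) ≤ ε(S)+ε(S′)−ε(S∩S′) ≤ 5, and S′⊆S by maximality.

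So B=K₆, and one of u,w, say u, has three neighbors in S. Then u has a color outside P, and u is low by Lemma 6(2). This contradicts Claim A.

*Claim C. No full low vertex v∈Z has two consecutive triangular angles uvy and yvw in G[Z] with L(u),L(w)⊆L(v).*

The vertices u and w are non-adjacent, since there is no contractible K₄. If y is low, it is full by (N). By Lemma 8 and Claim B, v and y therefore lie in a K₄ of low vertices. At most two vertices of this K₄ lie in S, and each has at most three neighbors in S. Deleting them from S keeps ε ≤ 5, and so leaves a non-planar graph. The K₄ is then contractible, a contradiction.

Suppose |Z| ≥ 2. Claims A and C, (N) and Lemma 9 show that G[Z] satisfies (D1), and that a low vertex with just one wide angle in G[Z] has no low neighbor in Z. In particular (D2) holds.

With tokens as in Section 7, each component of G−S has δ ≥ 2, and these values sum to at most 5−t(S). By Lemma 11, a component Z with |Z| ≥ 2 is the only component, and its outer face has length at most four. By (L), |Z| ≤ 4.

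Suppose all components are single vertices. There are at most two. Each has its list in P, and so is low of degree two. A randomly permuted 5-coloring of S then fails with probability at most 1/5+2/10, a contradiction.

So there is one component Z, with 2 ≤ |Z| ≤ 4. Its low vertices are pairwise non-adjacent: by Claim A, an adjacent pair would be the middle edge of K₄ minus an edge, whose ends have one wide angle each.

By Lemma 6(2), every color of a non-low vertex occurs at four or more of its neighbors. Every color of a low vertex occurs at some neighbor. Hence all lists lie in P, and each vertex of Z has at most two neighbors in S. In particular, vertices with only one neighbor in Z are low.

By (2), we have 2|Z|−e(G[Z])+(number of non-low vertices in Z) ≤ 5−t(S). This leaves three possibilities, each with t(S)=0:

* a path on three vertices whose ends are low;
* a triangle with exactly one low vertex;
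* K₄ minus an edge, with exactly the two non-adjacent vertices low.

All vertices of Z are deficient. By Lemma 6, the list of a non-low vertex lies in the lists of its low neighbors, and in those of all its neighbors if it has size three. So the lists on Z share three colors. In the third case some list has a fourth color, by Lemma 5(3). A suitable permutation of a 5-coloring of G now respects all lists, a contradiction. ∎

## 9. Proof of Theorem 3

By (N) and Lemmas 9, 10 and 12, G satisfies (D1) and (D2). If G were contractible or annular, Lemma 11 would give δ(G)>3 or δ(G) ≥ 3, respectively. So G is cellular, and every final charge is zero.

There are therefore no recipients and no high vertices, and every low vertex has one or two wide angles. Every non-triangular face is a quadrilateral without tokens or a hexagon with three tokens, and it gives exactly 1/2 for each of its sides. Consequently, either all its vertices are low with two wide angles, or its boundary alternates between medium vertices and low vertices with one wide angle.

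**Step 1: all non-triangular faces alternate.** Suppose not. The boundaries of the other non-triangular faces form a graph Γ on low vertices, of minimum degree at least three. By (T3), an end-block of Γ lies in a clique of at least four low vertices. Their lists are equal by (N), and full by Lemma 6. There is no core, so the block is K₄.

A vertex v of this block that is not a cutvertex of Γ has three consecutive triangular angles. They join neighbors x,p,q,x′, where x and x′ lie in the block. Since v is in no K₅, one of the pairs x,q and p,x′ is non-adjacent. The block gives the only triangle of low vertices in N(v), so Lemma 8 applies and yields a core. This is a contradiction.

**Step 2: no low vertex is full.** Let v be full and low, with neighbors u₁,…,u₅ and its wide angle between u₅ and u₁. If v is marked, Lemma 7(1) gives L(u₂)=L(u₃)=L(u₄). Some color of v is missing from all three lists, contrary to Lemma 6(2).

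So all neighboring lists lie in L(v). The vertices u₁ and u₅ are not low. Since there is no core, Lemma 8 shows that u₁u₃, u₂u₄ and u₃u₅ are edges, and then u₁u₄ is not an edge. Identify u₁ and u₄. The degree of u₃ drops by two, so u₃∉H. Then u₅ has lost v and u₃, so u₅∉H. Lemma 8 again yields a core.

**Step 3: there are no non-triangular faces.** By Step 2, every such face is a hexagon whose three tokens belong to its three low vertices. So all low vertices have 4-lists, all other vertices are full, and all low vertices are marked.

Consider one hexagon. By Lemma 7(3), any two of its low vertices have exactly one common neighbor, so |V(G)| ≥ 12. It follows that G has no K₅. Indeed, the values δ of the components outside a K₅ would sum to at most five, and Lemma 11 would bound their total size by four.

Let v be a low vertex of the hexagon, with neighbors u₁,…,u₄, and let the boundary contain the path u₁,v,u₄,v′,x. Make the first move of Lemma 7 at u₁, obtaining J. Then color x with the color marking v′.

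The vertices v′,u₄,u₃,u₂ form a path of low vertices in J. So the new critical subgraph H avoids them. They do not form a clique. By Lemma 4 in J, the face Φ of H+x containing them has σ(Φ)+1 ≥ 4. By (3) and (L), H is sound.

The instance H has a token, and it is not K₄ or K₅. Each list has lost at most two colors, and the deficient vertices of G are pairwise non-adjacent. So H is not K₁, K₂ or K₃ either, a contradiction.

**Step 4: the 6-regular case.** Now G is a 6-regular triangulation with full lists. Let Φ be a disk or annular face of a connected induced subgraph, containing the vertex set Z. By (1) and planarity,

s(Φ) = 3|Z|−e(G[Z]) ≥ 3, 5, 6 for |Z|=1, |Z|=2, |Z| ≥ 3, respectively.  (6)

In particular, G has no K₅, since otherwise |V(G)| ≤ 7 and G=K₇.

The lists are not all equal. Suppose that for each color in their union, the vertices lacking it form an independent set. Order the union cyclically, and give each vertex a color of its list whose predecessor is not in its list. This coloring is proper, a contradiction.

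So some color c is missing at both ends of an edge. Moving from face to face, we find a face uvv′ with c∈L(u) and c∉L(v)∪L(v′). By Lemma 6(2), the other four neighbors of u have c. Color u with c. Let u₁,…,u₅=v′ be the remaining neighbors of v, in order. With the remaining lists, v and v′ are low and all other vertices are medium.

*Suppose some u_i still has a color outside L(v).* Take the least such i, color u_i with that color, and let H be a critical subgraph of the remainder. By degrees, H avoids v and v′, and also u_{i−1} if i>1.

The face of H containing u and u_i thus contains three uncolored vertices, or two uncolored vertices and the edge uu_i. By (1) and (6), these contribute at least 6, which pays for the two colored vertices. Hence every disk or annular face of H has s ≥ 0, and H is balanced by (L). The only remaining way for H to be unsound is to be contractible with all tokens in the outer face. Its lists have size at least three, so (T1) excludes this. Thus H is sound. It has a token and is not one of the sound complete graphs, a contradiction.

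*Suppose all remaining lists of u₁,…,u₅ lie in L(v).* We apply the construction of Section 6 in G−u. Choose the pair as follows.

* If u₁,u₃ or u₂,u₄ is a non-adjacent pair, identify it. Then v′∉H.
* Otherwise identify u₃,u₅ if they are non-adjacent, and u₁,u₄ if they are adjacent. The latter pair is non-adjacent because there is no K₅. By degrees, the other three vertices u_i are all outside H. They induce a connected graph, so the two sides coincide.

To count in G, add u to W and then remove it by (3). Since v lacks c, this costs at most 2, on the side containing u.

If the sides are distinct, the y-side receives at least 2. By (6), the side containing u receives at least 3 from v′ and at least 1 more from its second neighbor of v, leaving at least 2. If it ends with σ=0, then all four neighbors of u that had c survive, so it has four tokens. If the sides coincide, the three neighbors contribute at least 6 by (6), leaving at least 4. The length condition then holds as in Section 6.

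So H is balanced. Each vertex has at most one token, except that z may have two. An outer face would therefore have δ(H) ≤ 1, so H is sound. As G has no K₅, H is not complete and has no K₆. By (E), either G contains a non-5-colorable subgraph with equal lists, or undoing the identification gives a core. Both are impossible.

This proves Theorem 3, and with it Theorem 1. ∎

## References

1. N. Balachandran and B. Sankarnarayanan, 5-list coloring toroidal 6-regular triangulations in linear time, *Discrete Appl. Math.* 386 (2026), 75–103.
2. T. Böhme, B. Mohar and M. Stiebitz, Dirac's map-color theorem for choosability, *J. Graph Theory* 32 (1999), 327–339.
3. P. Bradshaw, I. Choi, A. Kostochka and J. Xu, A lower bound on the number of edges in DP-critical graphs, preprint, 2024.
4. M. DeVos, K. Kawarabayashi and B. Mohar, Locally planar graphs are 5-choosable, *J. Combin. Theory Ser. B* 98 (2008), 1215–1232.
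5. Z. Dvořák and F. Moreno Peñarrubia, Towards characterization of 5-list-colorability of toroidal graphs, arXiv:2407.18800.
6. P. Erdős, A. L. Rubin and H. Taylor, Choosability in graphs, *Congr. Numer.* 26 (1979), 125–157. (T3) is due independently to O. V. Borodin.
7. P. C. Kainen, A generalization of the 5-color theorem, *Proc. Amer. Math. Soc.* 45 (1974), 450–453.
8. A. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, *J. Combin. Theory Ser. B* 109 (2014), 73–101.
9. L. Postle, *5-list-coloring graphs on surfaces*, Ph.D. thesis, Georgia Institute of Technology, 2012.
10. L. Postle and R. Thomas, Five-list-coloring graphs on surfaces II. A linear bound for critical graphs in a disk, *J. Combin. Theory Ser. B* 119 (2016), 42–65.
11. L. Postle and R. Thomas, Hyperbolic families and coloring graphs on surfaces, *Trans. Amer. Math. Soc. Ser. B* 5 (2018), 167–221.
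12. C. Thomassen, Every planar graph is 5-choosable, *J. Combin. Theory Ser. B* 62 (1994), 180–181.
13. C. Thomassen, Five-coloring graphs on the torus, *J. Combin. Theory Ser. B* 62 (1994), 11–33.
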